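\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\cdc}{cd_c}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Topological complexity of tree braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $r$-th sequential topological complexity of the $n$-strand braid group $B_nT$ for every tree $T$ and all $n,r\geq2$. If $T$ has $m$ essential vertices and its trivalent vertices span a subtree with $\ell$ ends, the answer is the smaller of $r\min\{m,\lfloor n/2\rfloor\}$ and $\lfloor (r(m+n)-\ell)/3\rfloor$. The only exception is that, for $r=2$ and an explicit family of trees, it drops by one at two values of $n$. In all cases it equals the zero-divisor cup-length, so it is determined by the cohomology ring of $B_nT$.
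\end{abstract}

\section{Main results}\label{sec:main}

Given a finite connected graph $\Gamma$, write $\Conf_n\Gamma$ for the space of $n$-tuples of distinct points of $\Gamma$, and $\UConf_n\Gamma$ for the space of $n$-element subsets of $\Gamma$. The latter is aspherical \cite{Abrams,Swiatkowski}, and its fundamental group is the braid group $B_n\Gamma$. These are the state spaces of $n$ robots on a network of tracks. The difficulty of planning their motion is measured by topological complexity \cite{Farber03,Rudyak}. For a connected space $X$ and $r\geq2$, $\TC_r(X)$ is the least $N$ such that $X^r$ is covered by $N+1$ open sets, on each of which one can continuously choose a path through the $r$ given points in order. This is a homotopy invariant, and we write $\TC_r(B_n\Gamma)$ for $\TC_r(\UConf_n\Gamma)$.

Throughout the paper $n\geq2$, and $T$ is a finite tree without vertices of degree two. We let $V$ be its set of essential vertices (those of degree at least three), and put
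\[
m:=|V|\geq1,\qquad d:=\min\{m,\lfloor n/2\rfloor\}.
\]
The homotopy dimension of $\UConf_nT$ is $d$ \cite{Swiatkowski,FS}, so $\TC_r(B_nT)\leq rd$.

For labelled points on a tree the problem is solved. The value of $\TC_r(\Conf_nT)$ is $rd$ unless this space has the homotopy type of a circle \cite{Farber05,LRM,AGH}. The unlabelled case is harder. Scheirer \cite{Scheirer} gave sufficient conditions for $\TC_2(B_nT)=2d$, and Hoekstra-Mendoza \cite{HM} gave such conditions for every $r$. Knudsen \cite{Knudsen} proved that $\TC_r(B_nT)=rm$ when $m\geq2$ and $n$ is at least $2m$ plus the number of trivalent vertices. His work and that of Jankiewicz and Schreve \cite{JS} also cover graphs with cycles. Gonz\'alez and Hoekstra-Mendoza \cite{GH} described the ring $H^*(B_nT)$, and named topological complexity as an intended application.

All these results on topological complexity work by raising a lower bound until it meets $rd$. However, L\"utgehetmann and Recio-Mitter \cite{LRM} observed that the value can be smaller than $rd$. The non-maximal values that we know of in the literature come from linear trees. Their braid groups are right-angled Artin groups \cite{CD}, so \cite{CP,GGY} apply. Knudsen \cite[Section~1.2]{Knudsen} asks for the true stable range, for the unstable values, and whether $\TC_2(B_n\Gamma)$ is monotone in $n$. We answer all three questions for trees by computing $\TC_r(B_nT)$ in every case.

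\begin{definition}\label{def:stiff}
The \emph{branches} at a vertex $v$ are the components of $T\setminus\{v\}$. A trivalent vertex is \emph{extremal} if all other trivalent vertices lie in a single branch at it. We write $\cL$ for the set of extremal vertices and put $\ell:=|\cL|$.

The tree $T$ is \emph{stiff} if $\ell$ is even and, for every partition of $\cL$ into two halves of equal size, there is a trivalent vertex each of whose branches meets the two halves in equally many elements. The triple $(T,n,r)$ is \emph{exceptional} if $T$ is stiff, $r=2$, and $n\in\{2m-\ell,\,2m+\ell/2\}$.
\end{definition}

We denote by $H$ the subtree spanned by the trivalent vertices. If $\ell\geq2$, then $\cL$ is the set of leaves of $H$.

\begin{theorem}\label{thm:main}
For every tree $T$ as above and all $n,r\geq2$,
\begin{equation}\label{eq:main}
\TC_r(B_nT)=\min\left\{rd,\ \left\lfloor\frac{r(m+n)-\ell}{3}\right\rfloor\right\},
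\end{equation}
unless $(T,n,r)$ is exceptional. In the exceptional case the right-hand side of \eqref{eq:main} equals $2d$, while $\TC_2(B_nT)=2d-1$.
\end{theorem}

Most tree braid groups are not right-angled Artin groups, and no explicit motion planner like that of \cite{CP} is available for them. Nevertheless, the cohomology ring studied in \cite{GH} always gives the exact answer.

\begin{theorem}\label{thm:zcl}
Over any field, $\TC_r(B_nT)$ equals the $r$-th zero-divisor cup-length of $H^*(B_nT)$. It is realized by a product of zero divisors of degree one.
\end{theorem}

The next statements are read off from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item The stable value $\TC_r(B_nT)=rm$ is attained if and only if $n\geq 2m+\lceil \ell/r\rceil$, except that one more point is needed when $r=2$ and $T$ is stiff.
\item The function $n\mapsto\TC_r(B_nT)$ is non-decreasing.
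\item $\TC_r(B_{2m}T)=rm-\lceil\ell/3\rceil$. In particular, for each $r$, the difference between $\TC_r(\Conf_nT)$ and $\TC_r(\UConf_nT)$ can be arbitrarily large.
\end{enumerate}
\end{corollary}

\begin{example}
The smallest non-linear tree $T_0$ has $m=4$ and $\ell=3$. Its values are
\[
\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&\geq10\\\hline
\TC_2(B_nT_0)&2&2&4&4&5&6&7&7&8.
\end{array}
\]
\end{example}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.5]
\foreach \a in {90,210,330}{
\begin{scope}[rotate=\a]
\draw (0,0)--(2,0) (1,0)--(1,.7) (2,0)--(2.8,.7) (2,0)--(2.8,-.7);
\draw (2.8,.7)--(3.5,.5) (2.8,.7)--(3,1.4) (2.8,-.7)--(3.5,-.5) (2.8,-.7)--(3,-1.4);
\fill (2.8,.7) circle (4pt) (2.8,-.7) circle (4pt);
\draw[fill=white] (1,0) circle (4pt);
\end{scope}}
\end{tikzpicture}
\caption{A stiff tree $T_1$. The extremal vertices are black.}\label{fig:stiff}
\end{figure}

\begin{example}
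The tree $T_1$ of Figure~\ref{fig:stiff} has $m=13$ and $\ell=6$. Any partition of $\cL$ into halves splits one of the three pairs of black vertices. The white vertex of that arm then has the property in Definition~\ref{def:stiff}, so $T_1$ is stiff. We have $\TC_2(B_nT_1)=2\lfloor n/2\rfloor$ for $n\leq19$. The remaining values, with the two exceptional ones in bold, are
\[
\begin{array}{c|ccccccccccc}
n&20&21&22&23&24&25&26&27&28&29&\geq30\\\hline
\TC_2(B_nT_1)&\mathbf{19}&20&21&22&22&23&24&24&25&\mathbf{25}&26.
\end{array}
\]
\end{example}

The denominator in \eqref{eq:main} has a simple meaning. A standard $k$-dimensional torus in $\UConf_nT$ uses $k$ essential vertices and $2k$ points. It leaves $m+n-3k$ vertices and points unused, and we call these its \emph{defects}. A family of $r$ such tori shares a circle unless some defect lies at or beyond each extremal vertex. So $r$ tori of total dimension $N$ that share no circle must satisfy $r(m+n)-3N\geq\ell$. Section~\ref{sec:lower} shows that this condition is sufficient outside the exceptional case, which gives the lower bound.

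The main task is to show that no other homotopical phenomenon can do better than these tori. In Section~\ref{sec:strata} we stratify a cubical model so that the same count of defects controls the cohomology of each stratum with arbitrary local coefficients. In Section~\ref{sec:collapse} we use the estimate to construct motion planners by obstruction theory. Section~\ref{sec:stiff} treats the exceptional case. Our arguments are specific to trees, and we do not determine the unstable values for graphs with cycles.

\begin{remark}
Probing with tori goes back to Farber \cite{Farber05}; see also the survey \cite{KnudsenSurvey}. For $r=2$, the non-vanishing condition in Section~\ref{sec:lower} is a form of Scheirer's condition on allowable arcs \cite{Scheirer}. The filtration in Section~\ref{sec:strata} is modelled on Farley and Sabalka's flow towards a root \cite{FS}. Grant \cite{Grant} lowered topological complexity by dividing out a diagonal group action. Here the actions exist only on subcomplexes, and we assemble them using the equivariant viewpoint of \cite{FGLO,FO}.
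\end{remark}

\section{Preliminaries}

We recall two bounds for $\TC_r$, the cubical model that we use, and some properties of cohomology with compact supports.

\subsection{Bounds for topological complexity}\label{sec:bounds}

Let $X$ be a finite connected aspherical complex, and put $Z:=X^r$. With coefficients in a field, a \emph{zero divisor} is a class in the kernel of the restriction $H^*(Z)\to H^*(X)$ to the diagonal. The largest number of zero divisors with non-zero product is denoted by $\zcl_r(X)$. One has $\zcl_r(X)\leq\TC_r(X)$ \cite{Farber03,Rudyak}.

Let $p\colon\widetilde Z\to Z$ be the universal cover, let $\Pi=\pi_1(X)^r$, and let $\Delta\leq\Pi$ be the diagonal subgroup. Write $J_N$ for the join of $N+1$ copies of the $\Pi$-set $\Pi/\Delta$. Since $X$ is aspherical, the fibration defining $\TC_r$ is fibre homotopy equivalent to the covering of $Z$ with fibre $\Pi/\Delta$. Schwarz's criterion \cite{Schwarz} (see also \cite{FGLO,FO}) therefore gives:
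\begin{equation}\label{eq:schwarz}
\text{if there is a $\Pi$-map $\widetilde Z\to J_N$, then $\TC_r(X)\leq N$.}
\end{equation}
If $K\leq\Pi$ is conjugate to a subgroup of $\Delta$, the fixed set $J_N^K$ is a join of $N+1$ non-empty discrete sets. Hence it is $(N-1)$-connected.

\subsection{\'Swi\k{a}tkowski's model}\label{sec:model}

By \cite{Swiatkowski}, $\UConf_nT$ deformation retracts onto the following cube complex $S_nT$. A cell consists of a non-negative integer $\mu_e$ for each edge $e$, and a \emph{state} for each essential vertex $v$. The state is \emph{empty}, \emph{occupied}, or one of the edges at $v$. We think of $\mu_e$ points on $e$, and of one point at each vertex whose state is not empty. The total number of points must be $n$.

Each vertex $v$ whose state is an edge $e$ contributes one dimension to the cell. The two corresponding faces are obtained by making $v$ occupied, and by making $v$ empty while raising $\mu_e$ by one. The definition makes sense for any number of points and any tree, and the complex is always connected. From now on
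\[
X:=S_nT.
\]

For a branch $B$ at an essential vertex $v$, let $e_B$ be its edge at $v$, and let $m(B)$ be its number of essential vertices. For a cell, let $b_B$ be the number of its points in $B$; a point at $v$ lies in no branch. Let $Y_v$ be the star of $v$. Recording the state of $v$ and the numbers $b_B$ defines a map
\[
p_v\colon X\to S_nY_v,
\]
whose target is a graph. In the other direction, let $A\subseteq V$, and regard the components $C$ of $T\setminus A$ as trees. Adding the numbers on the edges defines a \emph{superposition} map
\[
\prod_{v\in A}S_{n_v}Y_v\times\prod_C S_{n_C}C\longrightarrow X\qquad\Bigl(\sum n_v+\sum n_C=n\Bigr).
\]

If $Y$ is the star with three edges, then $S_2Y$ is a hexagon with three pendant edges attached. Now choose three edges at $v$, and a vector $a=(a_B)$ of non-negative integers with sum $n-2$. Superposing $a_B$ stationary points on each $e_B$ embeds the hexagon in $S_nY_v$. The image determines both choices: $a$ is the coordinatewise minimum of $(b_B)$ over it, and the three edges index the coordinates that vary. Distinct embedded circles in a graph have linearly independent homology classes. Thus
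\begin{equation}\label{eq:hexagons}
\text{two different choices give linearly independent classes in }H_1(S_nY_v).
\end{equation}

\subsection{Dimension with compact supports}

Let $S$ be the complement of a subcomplex in a finite regular cell complex. Define $\cdc S$ to be the largest $q$ such that $H^q_c(S;M)\neq0$ for some local system $M$ of abelian groups on $S$. If there is no such $q$, put $\cdc S=-\infty$. We use four standard facts.
\begin{itemize}
\item[(C1)] If $S$ has a finite filtration by closed unions of cells, with successive differences $S_i$, then $\cdc S\leq\max_i\cdc S_i$.
\item[(C2)] $\cdc(S\times S')\leq\cdc S+\cdc S'$.
\item[(C3)] If $S$ is properly homotopy equivalent to $S'\times(S^1)^k$, then $\cdc S'\leq\cdc S-k$.
\item[(C4)] $\cdc S\leq\dim S$. A compact tree has $\cdc=0$, and a compact tree with one leaf removed has $\cdc=-\infty$.
\end{itemize}
The first three follow from the long exact sequence of a closed subset, the Leray spectral sequence of a projection, and the K\"unneth formula, respectively.

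\section{Layouts and zero divisors}\label{sec:lower}

This section proves the lower bound in Theorem~\ref{thm:main}.

\begin{definition}
A \emph{layout} of dimension $k$ consists of a set $W$ of $k$ essential vertices, called \emph{active}, and a distribution of $n-2k$ \emph{spare} points over the edges of $T$. The other $m-k$ essential vertices are \emph{idle}. The spare points and the idle vertices are the \emph{defects} of the layout. A spare point has \emph{charge} $1$, and an idle vertex has charge $-2$.

We say that $r$ layouts are \emph{separated} if, for every trivalent vertex $v$ that is active in all of them, there is a branch at $v$ in which they do not all have the same total charge.
\end{definition}

\begin{lemma}\label{lem:tori}
Suppose that there are $r$ separated layouts whose dimensions add up to $N$. Then, over any field, some product of $N$ zero divisors in $H^1(X^r)$ is non-zero.
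\end{lemma}

\begin{proof}
Let $W_j$ be the active set of the $j$-th layout. Choose three edges at each $v\in W_j$. If $v$ has degree at least four and lies in $W_1\cap W_2$, make different choices for $j=1$ and $j=2$. Superposing the resulting hexagons and the spare points gives a map $f_j\colon(S^1)^{W_j}\to X$.

The composite $p_vf_j$ is constant if $v\notin W_j$. If $v\in W_j$, it is the projection to the $v$-th circle followed by a hexagon of Subsection~\ref{sec:model}. The vector of that hexagon has $a_B$ equal to $2m(B)$ plus the charge of the $j$-th layout in $B$. So, for each $v\in\bigcap_jW_j$, the $r$ hexagons at $v$ are not all the same.

Let $z_j\in H_1((S^1)^{W_j})$ be classes that all have the same image in $H_1(X)$. Apply $p_v$. If $v$ is idle in some layout, the common image is zero. Otherwise it is zero by \eqref{eq:hexagons}. In both cases the $v$-coordinate of every $z_j$ vanishes. Hence $f=\prod_jf_j$ induces an injection
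\[
H_1\bigl((S^1)^N\bigr)\longrightarrow H_1(X)^r/\text{diagonal}.
\]
Dually, $f^*$ maps the zero divisors of degree one onto $H^1((S^1)^N)$. Preimages of a basis have non-zero product.
\end{proof}

The construction of separated layouts for $r=2$ rests on the following fact.

\begin{lemma}\label{lem:flow}
Let $\cT$ be a rooted tree with $j\geq2$ leaves, where a leaf is a vertex without children. Let $i$ and $x$ be integers with
\[
0<i<j,\qquad 0<|x|\leq j+i,\qquad x\equiv j+i\pmod2.
\]
Then the leaves can be labelled by $\pm1$ and $\pm2$, with exactly $i$ labels of absolute value $2$, so that the labels add up to $x$ and the labels below any vertex have non-zero sum.
\end{lemma}

\begin{proof}
We may assume that $x>0$. By suppressing and splitting vertices, we may also assume that every vertex which is not a leaf has two children. We use induction on $j$. For $j=2$, use the labels $2$ and $\pm1$.

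Let $j\geq3$, and let the two subtrees $\cT_1,\cT_2$ below the root have $j_1\geq j_2$ leaves. Put $i_1=\min\{i,j_1-1\}$ and $i_2=i-i_1$, so that $0\leq i_2\leq j_2$. Label $\cT_2$ positively, with $i_2$ twos. Its total is $y=j_2+i_2$, so we want the total on $\cT_1$ to be $x_1=x-y$.

We have $x_1\equiv j_1+i_1\pmod 2$ and $-y<x_1\leq j_1+i_1$. Moreover $y\leq j_1$ if $i_2=0$, and $y\leq2j_1=j_1+i_1+1$ otherwise. Thus $|x_1|\leq j_1+i_1$, and induction applies to $\cT_1$ unless $x_1=0$.

Suppose that $x_1=0$. Then $j_1+i_1$ is even, so $i_1\neq j_1-1$. Hence $i_1=i$, $i_2=0$ and $x=j_2$. If $i\geq2$, change one label of $\cT_2$ to $2$, and apply induction to $\cT_1$ with parameters $(i-1,-1)$. If $i=1$, then $j_1$ is odd and at least $3$, and there are three cases.
\begin{itemize}
\item If $2j_2\leq j_1+1$, label all leaves of $\cT_2$ by $-1$, and apply induction to $\cT_1$ with parameters $(1,2j_2)$.
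\item If $j_2<j_1\leq2j_2-2$, label all leaves of $\cT_1$ by $1$, and apply induction to $\cT_2$ with parameters $(1,j_2-j_1)$.
\item If $j_1=j_2$, use that $j_1$ is odd to find a leaf of $\cT_1$ whose sibling is not a leaf. Label it by $-1$ and the other leaves of $\cT_1$ by $1$. Every proper ancestor of this leaf in $\cT_1$ has at least three leaves below it, and so has positive sum. Apply induction to $\cT_2$ with parameters $(1,2)$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:layouts}
Let $0\leq N\leq rd$ and $r(m+n)-3N\geq\ell$. If $(T,n,r)$ is exceptional, assume also that $N<2d$. Then there are $r$ separated layouts whose dimensions add up to $N$.
\end{proposition}

\begin{proof}
However $N$ is divided among the layouts, they have $i=rm-N$ idle defects and $s=rn-2N$ spare points in total. By hypothesis, $D:=i+s\geq\ell$.

If $i\geq m$, choose any dimensions in $[0,d]$ with sum $N$, and let the idle sets cover $V$. If $\ell=0$, there is nothing to check. If $\ell=1$, there is just one trivalent vertex. Make it idle in some layout if $i>0$. If $i=0$, then $n>2m$, and we put the spare points of the first two layouts in different branches at it. We assume from now on that $i<m$ and $\ell\geq2$.

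Let $\epsilon_1,\dots,\epsilon_r$ be the images of the standard basis in $\mathbb R^r/\mathbb R(1,\dots,1)$. The \emph{value} of a defect of the $j$-th layout is its charge times $\epsilon_j$. Every layout has total charge $n-2m$, so the values add up to zero. The layouts have equal charges in a branch exactly when the values in that branch add up to zero.

We first allow several idle defects at one vertex. We shall assign each defect to some $v\in\cL$. An idle defect is then placed at $v$, and a spare point on an edge at $v$ that is not in $H$. We claim that it suffices to arrange that
\begin{equation}\label{eq:nonzero}
\text{every trivalent vertex has a branch in which the values have non-zero sum.}
\end{equation}
Indeed, as long as some vertex carries two idle defects, move one of them to a nearest essential vertex that carries none. There is such a vertex because $i<m$. After the move, every vertex on the path carries an idle defect. So the process ends with genuine layouts, and it does not change the branch sums at a vertex that is active in all of them.

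Note that \eqref{eq:nonzero} holds if, for every edge of $H$, the values on one side of it have non-zero sum.

\smallskip\noindent\emph{The case $r\geq3$.} Choose the dimensions so that they differ by at most one. We first order the defects cyclically so that no proper non-empty interval has sum zero.

Suppose that at least two layouts have defects. Project linearly to a plane so that the $\epsilon_j$ remain pairwise independent, and order the values by argument. Placed end to end, they go once around a non-degenerate convex polygon, so this order works. If only one layout has defects, then $n=2m$ and that layout has dimension $m-1$. The values are $\epsilon_j,\epsilon_j,-2\epsilon_j$, and any order works.

Now order $\cL$ cyclically using a planar embedding of $H$. Each edge of $H$ splits $\cL$ into two intervals. Since $D\geq\ell$, we can assign consecutive non-empty intervals of defects to consecutive elements of $\cL$. This gives \eqref{eq:nonzero}.

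\smallskip\noindent\emph{The case $r=2$.} Identify $\epsilon_1=1=-\epsilon_2$. A spare point has value $\pm1$, an idle defect has value $\pm2$, and the sign says to which layout the defect belongs.

Any choice of signs with total zero is allowed. Indeed, suppose that it gives $s_j$ spare points and $i_j$ idle defects to the $j$-th layout. Then $s_1-2i_1=s_2-2i_2$, and these two numbers add up to $2(n-2m)$. Thus $s_j=n-2k_j$, where $k_j=m-i_j>0$, and $k_1+k_2=N$.

If $\ell=2$, take any dimensions in $[0,d]$ with sum $N$. Assign the positive values to one element of $\cL$, and the negative values to the other. We may therefore assume that $\ell\geq3$.

Suppose that $s$ and $i$ are both positive. Root $H$ at some $v_0\in\cL$, so that it has $j=\ell-1$ leaves. Set aside $j$ defects, of which $i'$ are idle, with $0<i'<j$. At least one defect remains. The remaining defects can be given signs so that their sum is $-x$, with $x\in\{1,2,4\}$; assign them to $v_0$. As $s$ is even, $x\equiv j+i'\pmod2$. Since $j+i'\geq3$, it follows that $x\leq j+i'$. Lemma~\ref{lem:flow} now supplies signs and positions for the $j$ defects that were set aside.

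Suppose finally that $s=0$ or $i=0$. Then $N=2d$, $D$ is even, and all values have the same absolute value, which we rescale to $1$. If $D>\ell$, tie two defects together and treat them as one defect of absolute value $2$. The argument of the previous paragraph then applies, with $D-2\geq2$ ones and a single two. If $D=\ell$, then $n=2m-\ell$ when $s=0$, and $n=2m+\ell/2$ when $i=0$. By hypothesis $T$ is not stiff, so some partition of $\cL$ into halves violates the condition in Definition~\ref{def:stiff}. Put one positive defect at each vertex of one half, and one negative defect at each vertex of the other. Then \eqref{eq:nonzero} holds.
\end{proof}

In the exceptional case $m+n-3d=\ell/2$, so the right-hand side of \eqref{eq:main} is $2d$. Hence Lemma~\ref{lem:tori} and Proposition~\ref{prop:layouts} show that $\zcl_r(X)$ is at least the value claimed in Theorem~\ref{thm:main}, and that zero divisors of degree one suffice. Theorems~\ref{thm:main} and~\ref{thm:zcl} will both follow from the matching upper bound for $\TC_r(X)$.

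\section{Upper bounds I: Exchange subcomplexes}\label{sec:strata}

Let $v$ be trivalent, and let $a=(a_B)$ be a triple of integers with sum $n-2$, indexed by the branches at $v$. The \emph{exchange subcomplex} of $(v,a)$ is the union of the cells of $X$ that satisfy
\begin{equation}\label{eq:exchange}
0\leq b_B-a_B\leq\mu_{e_B}\qquad\text{for each branch $B$ at $v$.}
\end{equation}
Informally, two points move in the star of $v$, and the others are distributed among the branches according to $a$.

Let $P$ be a set of pairwise non-adjacent trivalent vertices, each equipped with such a triple $a^v$. Let $X_v$ be the exchange subcomplex of $(v,a^v)$. For $A\subseteq P$, put
\[
X_A:=\bigcap_{v\in A}X_v,\qquad X_A^\circ:=X_A\setminus\bigcup_{v\in P\setminus A}X_v,
\]
with $X_\varnothing=X$.

\begin{lemma}\label{lem:split}
If $X_A$ is not empty, then it is a subcomplex and there is a splitting $X_A\cong(S_2Y)^A\times X_A'$, with $X_A'$ connected. If $A\subseteq A'$, then $X_{A'}$ is the product of $(S_2Y)^A$ and a subcomplex of $X'_A$, and the splitting of $X_{A'}$ refines this product decomposition.
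\end{lemma}

\begin{proof}
Take a cell of $X_A$. For each $v\in A$, split off the state of $v$ together with $b_B-a^v_B$ points of each edge $e_B$ at $v$. This is a cell of $S_2Y_v$. No edge is used twice, since the vertices of $A$ are not adjacent.

What remains has some number $n_C$ of points in each component $C$ of $T\setminus A$. For every branch $B$ at a vertex $v\in A$,
\[
2\,|A\cap B|+\sum_{C\subseteq B}n_C=a^v_B.
\]
As $T$ is a tree, these equations determine the $n_C$. Superposition is inverse to this procedure, so we may take $X_A'=\prod_CS_{n_C}C$.

Now let $u\in P\setminus A$. Moving the two points attached to $v\in A$ does not change the state of $u$, the numbers on the edges at $u$, or the numbers of points in the branches at $u$. These data determine membership in $X_u$ and the $S_2Y$-coordinate at $u$. The second assertion follows.
\end{proof}

We use only the following choices of $P$.

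\begin{definition}\label{def:system}
A \emph{system} consists of a root $o\in V$ and a set $L$ of trivalent vertices other than $o$, none of which is a descendant of another. For $v\in L$, let $R_v\subseteq V$ consist of $v$ and its essential descendants. The \emph{regions} of the system are the sets $R_v$ and the singletons of the remaining essential vertices.

For $v\in L$, we put $a^v_B=2m(B)$ on the two branches that do not contain $o$, and $a^v_B=n-2|R_v|$ on the third. We take $P=L$. If $o$ is trivalent and is not adjacent to a vertex of $L$, we may instead take $P=L\cup\{o\}$, with any triple $a^o$.
\end{definition}

The next result extends the count of defects from tori to cohomology with arbitrary local coefficients.

\begin{proposition}\label{prop:defects}
Fix a system and a set $A\subseteq P$ with $\cdc X_A^\circ\neq-\infty$. Then there are non-negative integers $w(R)$ and $j(R)$, indexed by the regions, such that $\sum w(R)=n$, $\sum j(R)\geq\cdc X_A^\circ$, and the following hold.
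\begin{itemize}
\item[\textup{(a)}] $j(R)\leq|R|$ and $2j(R)\leq w(R)$ for every region $R$.
\item[\textup{(b)}] If $v\in L\setminus A$, at least one of these two inequalities is strict for $R=R_v$.
\item[\textup{(c)}] If $o\in P\setminus A$, then $\sum_{R\subseteq B}w(R)\neq a^o_B$ for some branch $B$ at $o$.
\end{itemize}
In particular,
\begin{equation}\label{eq:single}
\cdc X_A^\circ\leq d\qquad\text{and}\qquad 3\cdc X_A^\circ\leq m+n-|L\setminus A|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a filtration with product strata.} Say that an essential vertex $u$ \emph{owns} the edges at $u$ that point away from $o$. Every edge has exactly one owner. The \emph{local state} of a cell at $u$ consists of the state of $u$ and the numbers on the edges that $u$ owns. Let $w_u$ be the number of points in this local state. For a region or a branch $R$, let $w(R)$ be the sum of $w_u$ over its essential vertices.

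Passing to a face of codimension one either preserves the vector $w=(w_u)$, or transfers one point from a vertex to its parent. Ordering the vectors by $\sum_uw_u\operatorname{dist}(o,u)$, with ties broken arbitrarily, therefore gives a filtration of $X$ by subcomplexes. Its successive differences are the sets
\[
X^w=\prod_{u\in V}\Omega_u(w_u),
\]
where $\Omega_u(k)$ is the union of the local states at $u$ with $k$ points.

Explicitly, $\Omega_o(k)=S_kY_o$. For $u\neq o$, $\Omega_u(k)$ is the part of the graph $S_kY_u$ on which the edge towards $o$ has number zero. Each $\Omega_u(0)$ is a point, and $\Omega_o(1)$ is a compact tree. For $u\neq o$, $\Omega_u(1)$ is a compact tree with one leaf removed. Hence
\begin{equation}\label{eq:local}
\cdc\Omega_u(0)=0,\qquad\cdc\Omega_o(1)=0,\qquad\cdc\Omega_u(1)=-\infty\quad(u\neq o).
\end{equation}

\smallskip\noindent\emph{Step 2: the trace of the exchange subcomplexes.} Fix $w$ and $v\in L$. Let $B_1,B_2$ be the branches at $v$ that do not contain $o$, and let $e_1,e_2$ be their edges at $v$. Let $e_0$ be the third edge at $v$; it is owned by the parent of $v$. Put
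\[
c_t=2m(B_t)-w(B_t)\quad(t=1,2),\qquad y=w_v-c_1-c_2=w(R_v)-2|R_v|+2.
\]
On $X^w$, condition \eqref{eq:exchange} reads
\[
0\leq c_t\leq\mu_{e_t}\quad(t=1,2),\qquad 0\leq 2-y\leq\mu_{e_0}.
\]
If $c_1,c_2\geq0$ and $0\leq y\leq2$, let $\Omega'_v\subseteq\Omega_v(w_v)$ be the closed subset defined by $\mu_{e_1}\geq c_1$ and $\mu_{e_2}\geq c_2$. It is isomorphic to $\Omega_v(y)$. Otherwise put $\Omega_v'=\varnothing$. We divide $X^w$ into three parts:
\begin{itemize}
\item[(i)] the local state at $v$ is in $\Omega_v'$, and $\mu_{e_0}\geq2-y$;
\item[(ii)] the local state at $v$ is in $\Omega_v'$, and $\mu_{e_0}<2-y$;
\item[(iii)] the local state at $v$ is not in $\Omega_v'$.
\end{itemize}
Part (i) is $X_v\cap X^w$. It is closed in $X^w$, and so is the union of (i) and (ii).

If $o\in P$, then $X_o\cap X^w$ is given by the conditions
\[
0\leq a^o_B-w(B)\leq\mu_{e_B}\qquad\text{for each branch $B$ at $o$.}
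\]
They involve only the local state at $o$. They cannot be met if $w_o\leq1$, and they hold on all of $X^w$ if $w(B)=a^o_B$ for every $B$.

We partition $X_A^\circ\cap X^w$ by choosing part (i) for each $v\in L\cap A$, and part (ii) or (iii) for each $v\in L\setminus A$. Each resulting piece is a product $\prod_uG_u$, where $G_u$ is a locally closed union of cells of $\Omega_u(w_u)$. By (C1) and (C2), there are a vector $w$ and a piece such that the numbers $j_u:=\cdc G_u$ satisfy
\[
\sum_uj_u\geq\cdc X_A^\circ.
\]
No $j_u$ is $-\infty$, so $j_u\in\{0,1\}$ for every $u$. Fix this piece, and put $j(R)=\sum_{u\in R}j_u$. The piece is not empty, so (c) holds.

\smallskip\noindent\emph{Step 3: the inequalities.} Suppose that part (i) or (ii) was chosen for some $v\in L$. Then $G_v\cong\Omega_v(y)$, so $y\neq1$ by \eqref{eq:local}. The condition imposed on $e_0$ is therefore vacuous, or $\mu_{e_0}\geq2$, or $\mu_{e_0}\leq1$. If $u\notin L$ and $w_u\leq1$, each of these conditions holds everywhere or nowhere on $\Omega_u(w_u)$. The same is true of the condition coming from $X_o$. In that case $G_u=\Omega_u(w_u)$, and \eqref{eq:local} gives $j_u=0$. Thus
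\begin{equation}\label{eq:two}
2j_u\leq w_u\qquad\text{for all }u\notin L.
\end{equation}

Now let $v\in L$. No vertex of $L$ is a child of $v$, so $G_v$ is either $\Omega'_v$ or its complement in $\Omega_v(w_v)$. We consider two cases.

Suppose that $2j_v>w_v$. Then $j_v=w_v=1$. By \eqref{eq:local}, $\Omega'_v$ is neither empty nor all of $\Omega_v(1)$, so $y=0$ and $c_1+c_2=1$. Hence $w(R_v)=2|R_v|-2$, and $w(B_t)=2m(B_t)-1$ for one value of $t$. By \eqref{eq:two}, some $u\in B_t$ has $j_u=0$. So $j(R_v)\leq|R_v|-1$ and $2j(R_v)\leq w(R_v)$. This proves (a) and (b) for $R_v$.

Suppose that $2j_v\leq w_v$. Then (a) follows from \eqref{eq:two}. If both inequalities in (a) are equalities, then $w_u=2$ for every $u\in R_v$. In that case $c_1=c_2=0$ and $y=2$, so $X^w\subseteq X_v$. This forces $v\in A$, which proves (b).

Finally, (a) gives $\sum j(R)\leq d$. Adding both inequalities of (a) over all regions and using (b) gives the second part of \eqref{eq:single}.
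\end{proof}

\section{Upper bounds II: Collapsing diagonal tori}\label{sec:collapse}

Fix a system, and keep the notation of Subsection~\ref{sec:bounds}. An \emph{index} is an $r$-tuple $\alpha=(A_1,\dots,A_r)$ of subsets of $P$. Indices are ordered by coordinatewise inclusion. Put
\[
Z_\alpha:=\prod_jX_{A_j},\qquad c(\alpha):=\bigcap_jA_j,\qquad
\delta(\alpha):=\sum_j\cdc X_{A_j}^\circ-|c(\alpha)|.
\]
Let $\partial Z_\alpha:=\bigcup_{\beta>\alpha}Z_\beta$, so that $Z_\alpha\setminus\partial Z_\alpha=\prod_jX_{A_j}^\circ$. For an upward closed set $\cI$ of indices, put $Z_\cI:=\bigcup_{\alpha\in\cI}Z_\alpha$.

Suppose that $Z_\alpha\neq\varnothing$, and write $c=c(\alpha)$. By Lemma~\ref{lem:split},
\[
(Z_\alpha,\partial Z_\alpha)\cong\bigl((S_2Y)^r\bigr)^c\times(Z'_\alpha,\partial Z'_\alpha)
\]
for some pair of finite complexes $(Z'_\alpha,\partial Z'_\alpha)$. Retract $S_2Y$ onto its hexagon, and identify the hexagon with the group $S^1$. For each $v\in c$, divide $(S^1)^r$ by its diagonal subgroup. We obtain a map of pairs
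\[
q_\alpha\colon(Z_\alpha,\partial Z_\alpha)\longrightarrow
(\overline Z_\alpha,\partial\overline Z_\alpha):=\bigl((S^1)^r/S^1\bigr)^c\times(Z'_\alpha,\partial Z'_\alpha).
\]
Again by Lemma~\ref{lem:split}, if $\beta\geq\alpha$, then every fibre of $q_\alpha$ that meets $Z_\beta$ lies in a fibre of $q_\beta$.

\begin{definition}
A \emph{basic map over $Z_\cI$} is a $\Pi$-map $p^{-1}(Z_\cI)\to J_N$ that is constant on each component of $p^{-1}(F)$, for every $\alpha\in\cI$ and every fibre $F$ of $q_\alpha$.
\end{definition}

\begin{lemma}\label{lem:extend}
Let $N\geq2$, and let $\cI\subseteq\cI'$ be upward closed sets of indices.
\begin{itemize}
\item[\textup{(a)}] If $\delta\leq N$ on $\cI'\setminus\cI$, every basic map over $Z_\cI$ extends to a basic map over $Z_{\cI'}$.
\item[\textup{(b)}] If $\delta\leq N-1$ on $\cI$, any two basic maps over $Z_\cI$ are homotopic through basic maps.
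\item[\textup{(c)}] Given a basic map over $Z_{\cI'}$, every homotopy through basic maps of its restriction over $Z_\cI$ extends to a homotopy of the given map through basic maps.
\end{itemize}
\end{lemma}

\begin{proof}
We add one index $\alpha$ at a time, larger indices first. The union of the spaces already treated meets $Z_\alpha$ in $\partial Z_\alpha$. So it suffices to solve each problem over $Z_\alpha$ relative to $\partial Z_\alpha$. We may assume that $Z_\alpha\neq\varnothing$, and then $Z_\alpha$ is connected.

Up to collapsing pendant edges, $q_\alpha$ is the projection $(S^1)^c\times\overline Z_\alpha\to\overline Z_\alpha$. Thus $\pi_1Z_\alpha=\mathbb Z^c\times\pi_1\overline Z_\alpha$. Let $K$ be the image of $\mathbb Z^c$ in $\Pi$. It is represented by a map
\[
(S^1)^c\to X^r,\qquad t\mapsto\bigl((t\theta_1,x_1),\dots,(t\theta_r,x_r)\bigr),
\]
with $(\theta_j,x_j)\in(S^1)^c\times X'_c\subseteq X_c$. Since $(S^1)^c\times X_c'$ is connected, this map is homotopic to a map into the diagonal. Hence $K$ is conjugate to a subgroup of $\Delta$, and $J_N^K$ is $(N-1)$-connected.

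The lift of $q_\alpha$ to universal covers has a continuous section, and its fibres are connected and $\mathbb Z^c$-invariant. Consequently, the $\Pi$-maps over $Z_\alpha$ that satisfy the constancy condition for $q_\alpha$ correspond to the $\pi_1\overline Z_\alpha$-maps from the universal cover of $\overline Z_\alpha$ to $J_N^K$. These are the sections of a bundle over $\overline Z_\alpha$ with fibre $J_N^K$. The data already constructed over $\partial Z_\alpha$ satisfy the same constancy condition, so they give sections over $\partial\overline Z_\alpha$.

Part (c) is now the homotopy extension property for sections. The fibre is simply connected, so obstruction theory applies. The obstructions for (a) and (b) lie, respectively, in
\[
H^{q+1}\bigl(\overline Z_\alpha,\partial\overline Z_\alpha;\pi_qJ_N^K\bigr)\quad\text{and}\quad
H^{q}\bigl(\overline Z_\alpha,\partial\overline Z_\alpha;\pi_qJ_N^K\bigr),\qquad q\geq N,
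\]
with local coefficients. By (C2) and (C3), $\cdc(\overline Z_\alpha\setminus\partial\overline Z_\alpha)\leq\delta(\alpha)$. So these groups vanish under the stated hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (non-exceptional case)]
Let $N$ be the right-hand side of \eqref{eq:main}. We must show that $\TC_r(X)\leq N$. If $T=Y$ and $n=2$, then $X\simeq S^1$, and $\TC_r(S^1)=r-1=N$ \cite{Rudyak}. In every other case $N\geq2$.

Consider a system with $P=L$. Each $v\in L\setminus c(\alpha)$ is missing from some $A_j$. So \eqref{eq:single} gives
\begin{equation}\label{eq:delta}
\delta(\alpha)\leq rd-|c(\alpha)|\qquad\text{and}\qquad
3\,\delta(\alpha)\leq r(m+n)-|L|-2\,|c(\alpha)|.
\end{equation}
Apply Lemma~\ref{lem:extend}(a), with $\cI=\varnothing$ and $\cI'$ the set of all indices. By \eqref{eq:schwarz}, we get $\TC_r(X)\leq N$ provided that
\begin{equation}\label{eq:need}
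\min\left\{rd,\left\lfloor\frac{r(m+n)-|L|}{3}\right\rfloor\right\}\leq N.
\end{equation}

It remains to choose the system. If $\ell\geq3$, take $L=\cL$, and let $o$ be an essential vertex of $H$ that is not in $\cL$. If $N=rd$, we may take $L=\varnothing$.

The remaining possibility is $\ell\leq2$ and $N<rd$. Then $r(m+n-3d)<\ell\leq2$, which forces $n=2m$, $\ell\geq1$ and $N=rm-1$. Since the circle has been excluded, $m\geq2$. Let $L$ consist of one trivalent vertex, and let $o$ be any other essential vertex. Then \eqref{eq:need} holds.
\end{proof}

\section{Stiff trees}\label{sec:stiff}

Throughout this section $(T,n,2)$ is exceptional, so that
\begin{equation}\label{eq:tight}
m+n-3d=\ell/2.
\end{equation}
A tree with $\ell\leq2$ is not stiff. Hence $\ell\geq4$ and $m\geq\ell+1$, and so $d\geq3$. We put $N=2d-1$ and construct a $\Pi$-map $\widetilde Z\to J_N$.

We use the system with $P=L=\cL$, rooted at an essential vertex of $H$ that is not in $\cL$. The regions $R_v$ and the subcomplexes $X_v$ do not depend on the choice of this root. Call an index $(A_1,A_2)$ a \emph{halving} if $A_1$ and $A_2$ partition $\cL$ into two sets of equal size.

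We claim that
\begin{equation}\label{eq:halving}
\delta(\alpha)\leq N\qquad\text{unless $\alpha$ is a halving.}
\end{equation}
Indeed, if $\delta(\alpha)\geq2d$, then $A_1\cap A_2=\varnothing$ and $\cdc X^\circ_{A_j}=d$ for $j=1,2$. By \eqref{eq:single} and \eqref{eq:tight}, each $A_j$ then has at least $\ell/2$ elements.

Each halving is handled by collapsing one additional circle, located at a vertex that depends on the halving.

\begin{lemma}\label{lem:halving}
For every halving $\alpha=(A_1,A_2)$, there is a basic map over $Z_\alpha=\bigcup_{\beta\geq\alpha}Z_\beta$ with values in $J_N$.
\end{lemma}

\begin{proof}
By stiffness, there is a trivalent vertex $o$ such that each branch $B$ at $o$ contains the same number $h_B$ of elements of $A_1$ and of $A_2$. The vertex $o$ is not extremal, because otherwise its branches would contain an odd number of elements of $\cL$ in total. It is not adjacent to an extremal vertex either, because the corresponding branch would contain exactly one element of $\cL$.

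Take $o$ as the root. Put $\eta=1$ if $n=2m+\ell/2$, and $\eta=-2$ if $n=2m-\ell$. Define
\[
a^o_B:=2m(B)+\eta h_B.
\]
These three numbers add up to $2(m-1)+\eta\ell/2=n-2$. We obtain an enlarged system with $P=\cL\cup\{o\}$.

Consider the indices $\beta=(A_1',A_2')\geq\alpha$ of the enlarged system. The union of their spaces $Z_\beta$ is $Z_\alpha$. A map over $Z_\alpha$ that is basic for the enlarged system is also basic for the original one. By Lemma~\ref{lem:extend}(a), it suffices to show that $\delta(\beta)\leq N$, where $\delta$ and the strata $X^\circ_A$ now refer to the enlarged system.

If $c(\beta)\neq\varnothing$, this follows from the first inequality in \eqref{eq:single}. Otherwise $A'_j\cap\cL=A_j$ for both $j$, and $o$ is missing from at least one $A'_j$. We may assume that $A'_1=A_1$, and it suffices to prove that $\cdc X^\circ_{A_1}<d$.

Suppose not, and take $w(R)$ and $j(R)$ as in Proposition~\ref{prop:defects}. Then $\sum j(R)=d$. By \eqref{eq:tight}, the non-negative integers
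\[
\lambda(R):=\bigl(|R|-j(R)\bigr)+\bigl(w(R)-2j(R)\bigr)
\]
add up to $\ell/2=|A_2|$. Proposition~\ref{prop:defects}(b) then gives $\lambda(R_v)=1$ for $v\in A_2$, and $\lambda(R)=0$ for every other region.

If $\eta=1$, then $d=m$, so $j(R)=|R|$ for all $R$. If $\eta=-2$, then $2d=n$, so $w(R)=2j(R)$ for all $R$. In both cases
\[
w(R)=2|R|+\eta\lambda(R).
\]
Summing over the regions in a branch $B$ at $o$ gives $2m(B)+\eta h_B=a^o_B$. This holds for all three branches, which contradicts Proposition~\ref{prop:defects}(c).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:zcl} (conclusion)]
We return to the system with $P=\cL$. Let $\cI$ be the upward closed set of indices $\beta$ with $|c(\beta)|\geq2$. By \eqref{eq:delta}, $\delta\leq N-1$ on $\cI$. So Lemma~\ref{lem:extend}(a) gives a basic map $f$ over $Z_\cI$.

For each halving $\alpha$, choose a basic map $f_\alpha$ as in Lemma~\ref{lem:halving}. The intersection $Z_\alpha\cap Z_\cI$ is the union of the $Z_\beta$ with $\beta\geq\alpha$ and $\beta\in\cI$. By Lemma~\ref{lem:extend}(b), $f_\alpha$ and $f$ are homotopic over this intersection through basic maps. By Lemma~\ref{lem:extend}(c), we may change $f_\alpha$ so that they agree there.

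If $\alpha=(A_1,A_2)$ and $\alpha'=(A_1',A_2')$ are distinct halvings, then
\[
Z_\alpha\cap Z_{\alpha'}=Z_\beta,\qquad\beta=(A_1\cup A_1',\,A_2\cup A_2').
\]
The set $c(\beta)$ is the symmetric difference of $A_1$ and $A_1'$. These sets are distinct and have the same size, so $\beta\in\cI$. Therefore $f$ and the maps $f_\alpha$ glue to a basic map over $Z_\cI\cup\bigcup_\alpha Z_\alpha$.

By \eqref{eq:halving} and Lemma~\ref{lem:extend}(a), this map extends over all of $Z$. Thus \eqref{eq:schwarz} gives $\TC_2(X)\leq2d-1$. In every case, the upper bound now agrees with the lower bound for $\zcl_r(X)$ obtained in Section~\ref{sec:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrams}
A.~Abrams.
\newblock {\em Configuration spaces and braid groups of graphs}.
\newblock Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem{AGH}
J.~Aguilar-Guzm\'an, J.~Gonz\'alez, and T.~Hoekstra-Mendoza.
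\newblock Farley-Sabalka's Morse-theory model and the higher topological complexity of ordered configuration spaces on trees.
\newblock {\em Discrete Comput. Geom.}, 67:258--286, 2022.

\bibitem{CP}
D.~C. Cohen and G.~Pruidze.
\newblock Motion planning in tori.
\newblock {\em Bull. Lond. Math. Soc.}, 40:249--262, 2008.

\bibitem{CD}
F.~Connolly and M.~Doig.
\newblock On braid groups and right-angled Artin groups.
\newblock {\em Geom. Dedicata}, 172:179--190, 2014.

\bibitem{Farber03}
M.~Farber.
\newblock Topological complexity of motion planning.
\newblock {\em Discrete Comput. Geom.}, 29:211--221, 2003.

\bibitem{Farber05}
M.~Farber.
\newblock Collision free motion planning on graphs.
\newblock In {\em Algorithmic Foundations of Robotics VI}, pages 123--138. Springer, 2005.

\bibitem{FGLO}
M.~Farber, M.~Grant, G.~Lupton, and J.~Oprea.
\newblock Bredon cohomology and robot motion planning.
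\newblock {\em Algebr. Geom. Topol.}, 19:2023--2059, 2019.

\bibitem{FO}
M.~Farber and J.~Oprea.
\newblock Higher topological complexity of aspherical spaces.
\newblock {\em Topology Appl.}, 258:142--160, 2019.

\bibitem{FS}
D.~Farley and L.~Sabalka.
\newblock Discrete Morse theory and graph braid groups.
\newblock {\em Algebr. Geom. Topol.}, 5:1075--1109, 2005.

\bibitem{GGY}
J.~Gonz\'alez, B.~Guti\'errez, and S.~Yuzvinsky.
\newblock Higher topological complexity of subcomplexes of products of spheres and related polyhedral product spaces.
\newblock {\em Topol. Methods Nonlinear Anal.}, 48:419--451, 2016.

\bibitem{GH}
J.~Gonz\'alez and T.~Hoekstra-Mendoza.
\newblock Cohomology ring of tree braid groups and exterior face rings.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 9:1065--1101, 2022.

\bibitem{Grant}
M.~Grant.
\newblock Topological complexity, fibrations and symmetry.
\newblock {\em Topology Appl.}, 159:88--97, 2012.

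\bibitem{HM}
T.~Hoekstra-Mendoza.
\newblock Bounds for the higher topological complexity of configuration spaces of trees.
\newblock arXiv:2206.04201.

\bibitem{JS}
K.~Jankiewicz and K.~Schreve.
\newblock Products of free groups inside graph braid groups.
\newblock arXiv:2404.08863.

\bibitem{Knudsen}
B.~Knudsen.
\newblock On the stabilization of the topological complexity of graph braid groups.
\newblock arXiv:2302.04346.

\bibitem{KnudsenSurvey}
B.~Knudsen.
\newblock Farber's conjecture and beyond.
\newblock arXiv:2402.03022.

\bibitem{LRM}
D.~L\"utgehetmann and D.~Recio-Mitter.
\newblock Topological complexity of configuration spaces of fully articulated graphs and banana graphs.
\newblock arXiv:1806.00659.

\bibitem{Rudyak}
Yu.~B. Rudyak.
\newblock On higher analogs of topological complexity.
\newblock {\em Topology Appl.}, 157:916--920, 2010.

\bibitem{Scheirer}
S.~Scheirer.
\newblock Topological complexity of $n$ points on a tree.
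\newblock {\em Algebr. Geom. Topol.}, 18:839--876, 2018.

\bibitem{Schwarz}
A.~S. Schwarz.
\newblock The genus of a fiber space.
\newblock {\em Amer. Math. Soc. Transl. Ser. 2}, 55:49--140, 1966.

\bibitem{Swiatkowski}
J.~\'Swi\k{a}tkowski.
\newblock Estimates for homological dimension of configuration spaces of graphs.
\newblock {\em Colloq. Math.}, 89:69--79, 2001.

\end{thebibliography}

\end{document}
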